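\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
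\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Lower bounds in the easier Waring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v(k)$ be the least $s$ such that every integer has the form $\pm x_1^k\pm\dots\pm x_s^k$. Wright introduced this number in 1934, and the known lower bounds for it come from congruences. We deduce from Vojta's conjecture, a proof of which was recently announced, that $v(k)>\sqrt k$, even if the $x_i$ may lie in a fixed number field. We also obtain an asymptotic formula for the number of represented integers when $k>2s^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hilbert's solution of Waring's problem shows that for each $k\geq2$ there is a least number $G(k)$ such that every large integer is a sum of $G(k)$ nonnegative $k$-th powers. In 1934, Wright \cite{Wr} proposed the ``easier'' problem in which the powers may be subtracted as well as added:
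\[
n=\pm x_1^k\pm x_2^k\pm\dots\pm x_s^k .
\]
Repeated differencing shows that $2^{k-1}+\frac12k!$ terms suffice for every $n$; see \cite[Chapter XXI]{HW}. So do $G(k)+1$ terms, since $n$ can be made large by adding one power. The theorem of Br\"udern and Wooley \cite{BW} therefore gives an upper bound $k(\log k+O(1))$, and recent work of Chow and Dietmann \cite{CD} gives $O(k)$.

\begin{definition}
A \emph{signed $k$-th power} is a number $\pm x^k$ with $x\in\Z$. We write
\begin{itemize}
\item $v(k)$ for the least $s$ such that every integer is a sum of $s$ signed $k$-th powers,
\item $R_{s,k}(N)$ for the number of integers $1\leq n\leq N$ that are sums of $s$ signed $k$-th powers.
\end{itemize}
A \emph{diagonal form} over a field $K$ is a form $c_1x_1^k+\dots+c_sx_s^k$ with every $c_i\in K^\times$.
\end{definition}

For lower bounds, Wright's problem is the harder of the two. The inequality $G(k)\geq k$ follows by counting, because no summand can exceed $n$. With signs, a small integer might arise from cancellation among enormous powers, and the count breaks down. This leaves the following question, a version of which was asked by Bukh \cite{Bu}.

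\begin{question}\label{q:main}
Does $v(k)$ tend to infinity with $k$? Is it bounded below by a positive power of $k$?
\end{question}

The lower bounds of Wright \cite{Wr} and of Fuchs and Wright \cite{FW} come from congruences. They are strong when there is a modulus with very few $k$-th power residues, but to our knowledge they have not been shown to tend to infinity, and no other lower bound is known. More is known for functions. Newman and Slater \cite{NS} and Hayman \cite{Ha} used Wronskians to show that about $\sqrt k$ terms are needed to write the function $t$ as a sum of $k$-th powers of polynomials or of meromorphic functions; see also \cite{GH}. It is a familiar idea that conjectures of $abc$ type should carry such results over to the integers. Indeed, the $n$-conjecture of Browkin and Brzezi\'nski \cite{BB} would give $v(k)\gg\sqrt k$. That deduction needs an exponent linear in the number of terms, whereas even for polynomials the bound of Brownawell and Masser \cite{BM} is quadratic. The integer analogue of their bound would give only $k^{1/3}$.

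In this paper we answer both parts of Question \ref{q:main} affirmatively, assuming Vojta's conjecture with truncated counting function (Conjecture \ref{conj:vojta} below). A proof of that conjecture has been announced by OpenAI; see \cite[Theorem 2.2]{JOP} for the statement. We have not examined the proof, so we keep the conjecture as an explicit hypothesis. It is the only one.

Vojta's conjecture bounds the height attached to the canonical bundle. We first show that it also bounds the height attached to any line bundle of covariant tensors.

\begin{proposition}\label{prop:tensor}
Assume Vojta's conjecture. Let $X$ be a smooth, projective, geometrically integral variety over a number field $K$. Let $A$ be a line bundle with a nonzero map $A\to(\Omega^1_X)^{\otimes M}$ for some $M\geq1$, let $L$ be a big line bundle, and let $\epsilon>0$. Then
\[
h_A(P)\leq\epsilon h_L(P)
\]
for all $P\in X(K)$ outside a proper closed subset.
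\end{proposition}

Our main theorem exhibits integers that a short diagonal form fails to represent.

\begin{theorem}\label{thm:main}
Assume Vojta's conjecture. Let $F$ be a diagonal form of degree $k\geq2$ in $s$ variables over a number field $K$. If $k\geq s^2$, then $q^{k-1}\in F(K^s)$ for only finitely many primes $q$.
\end{theorem}

Taking $s=\lfloor\sqrt k\rfloor$ and running through the $2^s$ choices of sign, we obtain

\begin{corollary}\label{cor:main}
Assume Vojta's conjecture. Then $v(k)>\sqrt k$ for every $k\geq2$. The same bound holds if the $x_i$ are allowed to range over $\Q$, or over any fixed number field.
\end{corollary}

Over $\Q$ we can also count the represented numbers. For three or more terms with mixed signs, we know of no earlier result showing even that they have density zero.

\begin{theorem}\label{thm:count}
Assume Vojta's conjecture. Let $F$ be a diagonal form of degree $k$ in $s\geq2$ variables over $\Q$.
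\begin{enumerate}
\item If $k\geq s^2-s+3$, then $F(\Z^s)\cap[-N,N]$ has $O(N^\theta)$ elements, for some $\theta<1$.
\item If $k\geq s^2+2s-2$, then $F(\Q^s)\cap[-N,N]$ contains $O(N^\theta)$ integers, for some $\theta<1$.
\item If $k>2s^2$, then as $N\to\infty$ we have
\[
R_{s,k}(N)\sim\frac{2^{s-1}\,\Gamma(1+\frac1k)^s\cos^s(\frac{\pi}{2k})}{s!\;\Gamma(1+\frac sk)\cos(\frac{\pi s}{2k})}\,N^{s/k}.
\]
\end{enumerate}
\end{theorem}

For example, part (1) gives $v(k)\geq6$ for every $k\geq23$.

Here is an outline of the argument. Vojta's conjecture on $\PP^{s-1}$ rules out heavy cancellation in $F(x)$, but only off a closed subset. That subset cannot be ignored, since a single curve in it could represent every integer. We therefore need an inequality on every subvariety $Y\subseteq\PP^{s-1}$, with constants that do not deteriorate with the degree of $Y$.

If the $x_i^k$ are linearly dependent on $Y$, we can remove a variable. Otherwise we form their Wronskian, as Cartan \cite{Ca} did for holomorphic curves and Fujimoto \cite{Fu} did in several variables. When $\dim Y>1$ it is a tensor and need not be a pluricanonical form, which is why we need Proposition \ref{prop:tensor}. To prove that proposition, we attach a movable curve class to a dense sequence of rational points. By a theorem of Campana and P\u aun, the part of the tangent bundle that is positive on this class is tangent to a fibration. We then apply Vojta's conjecture on the base.

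\begin{remark}
Counting suggests that $v(k)\geq k$, and we do not prove this. The condition $k\geq s^2$ in Theorem \ref{thm:main} is the one Hayman obtained for meromorphic functions. An identity $t=f_1^k+\dots+f_s^k$ in $\CC(t)$ specializes to one over a number field. So any improvement in the order of magnitude in Theorem \ref{thm:main} would also improve the classical bound for $\CC(t)$.
\end{remark}

Section \ref{sec:prelim} fixes notation and proves Proposition \ref{prop:tensor}. Section \ref{sec:general} establishes the height inequality on subvarieties, and Section \ref{sec:powers} deduces Theorems \ref{thm:main} and \ref{thm:count}.

\section{Preliminaries}\label{sec:prelim}

From now on $K\subset\CC$ is a number field of degree $d$, and varieties are integral. For a place $w$ we put $\|a\|_w=|a|_w^{[K_w:\Q_w]/d}$, where $|\cdot|_w$ extends a standard absolute value of $\Q$. The height on projective space is then $h(x)=\sum_w\log\max_i\|x_i\|_w$. For finite $w$ we define $\deg w$ by $-\log\|a\|_w=\ord_w(a)\deg w$.

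We use the standard properties of heights $h_L$ and local heights $\lambda_{D,w}$ on complete varieties \cite[Chapter 2]{BG}. In particular, the height of an effective divisor is bounded below off its support. Hence if $L$ is big and $L'$ is arbitrary, then $|h_{L'}|\leq Ch_L+O(1)$ off a proper closed subset, for some $C$.

\begin{definition}
A sequence $P_j\in X(K)$ is \emph{generic} in $X$ if each proper closed subset of $X$ contains $P_j$ for only finitely many $j$.
\end{definition}

Every Zariski dense subset of $X(K)$ contains a generic sequence, because $X$ has only countably many closed subsets. Every sequence has a subsequence that is generic in some closed subvariety: take a minimal closed subset containing infinitely many terms. A variety with dense $K$-points is geometrically integral.

The next lemma is the arithmetic counterpart of the class that McQuillan \cite{Mc} attaches to an entire curve.

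\begin{lemma}\label{lem:class}
Let $X$ be smooth and projective of positive dimension, let $H$ be ample, and let $(P_j)$ be generic in $X$. After passing to a subsequence, there is a movable class $\gamma\in N_1(X_\CC)_\R$, invariant under $\Aut(\CC/K)$, such that
\[
L\cdot\gamma=\lim_{j\to\infty}h_L(P_j)/h_H(P_j)
\]
for every line bundle $L$ on $X_{\overline K}$.
\end{lemma}

\begin{proof}
By Northcott's theorem $h_H(P_j)\to\infty$. The ratios are bounded. They tend to $0$ if $L$ is numerically trivial, since then $H+nL$ is ample for every $n\in\Z$. Choose a subsequence along which they converge for a basis of $N^1(X_{\overline K})_\Q=N^1(X_\CC)_\Q$. The limit defines a linear functional $\gamma$, which is Galois invariant because the $P_j$ are $K$-rational.

Every effective divisor on $X_\CC$ is numerically equivalent to an effective divisor defined over $\overline K$, and the latter contains only finitely many $P_j$. Thus $\gamma$ is nonnegative on effective divisors. By the duality theorem \cite[Theorem 2.2]{BDPP}, this means that $\gamma$ lies in the closed cone of movable curves.
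\end{proof}

For a nonzero torsion-free sheaf $\cE$ on $X_\CC$, the slope is $c_1(\cE)\cdot\gamma/\operatorname{rank}\cE$. We write $\mu_{\max}(\cE)$ for the largest slope of a subsheaf and $\mu_{\min}(\cE)=-\mu_{\max}(\cE^*)$ for the smallest slope of a torsion-free quotient. We need two results from birational geometry.

\begin{theorem}[{\cite[\S2 and Theorem 4.2]{GKP}, \cite[Theorem 1.1]{CP}}]\label{thm:slopes}
Let $\gamma$ be a nonzero movable real class on a smooth complex projective variety $X$.
\begin{enumerate}
\item Every torsion-free sheaf has a unique Harder--Narasimhan filtration with respect to $\gamma$, and $\mu_{\max}((\cE_1\otimes\cE_2)^{**})=\mu_{\max}(\cE_1)+\mu_{\max}(\cE_2)$.
\item A foliation $\cF\subseteq T_X$ with $\mu_{\min}(\cF)>0$ is algebraic, that is, generically it is the kernel of the differential of a dominant rational map.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{ADK}}]\label{thm:toroidal}
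Let $X\to S_0$ be a dominant morphism of varieties over $K$. There are proper birational morphisms $X'\to X$ and $S\to S_0$ from smooth varieties, and strict normal crossings divisors $D'\subset X'$ and $\Delta\subset S$, such that the induced map is a toroidal morphism $f\colon(X',D')\to(S,\Delta)$.
\end{theorem}

A toroidal morphism is formally locally a morphism of toric varieties. Since the characteristic is zero, it follows that $f^*\Omega_S^1(\log\Delta)$ is a subbundle of $\Omega^1_{X'}(\log D')$. We also have $f^{-1}(\Delta)\subseteq D'$. These are the only properties we use.

To state Vojta's conjecture, let $D$ be a reduced divisor on a smooth complete variety $X$, and fix a proper model of $X$ away from finitely many places. For $P\in X(K)\smallsetminus D$, let $N^{(1)}(D,P)$ be the sum of $\deg w$ over the remaining finite places $w$ at which $P$ reduces into the closure of $D$. Up to $O(1)$, this is independent of the model and is at most $h_D(P)$.

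\begin{conjecture}[{Vojta, \cite[Conjecture 2.3]{Vo98} for rational points}]\label{conj:vojta}
Let $X$ be a smooth complete variety over a number field $K$, let $D$ be a normal crossings divisor, let $L$ be a big line bundle, and let $\epsilon>0$. Then
\[
h_{K_X+D}(P)\leq N^{(1)}(D,P)+\epsilon h_L(P)+O(1)
\]
for all $P\in X(K)$ outside a proper closed subset.
\end{conjecture}

We assume Conjecture \ref{conj:vojta} in the rest of the paper. The following lemma applies it on the base of a fibration. The truncation accounts for the multiple fibres, as in Campana's theory of the orbifold base \cite{Cam}.

\begin{lemma}\label{lem:base}
Let $X$, $H$, $(P_j)$ and $\gamma$ be as in Lemma \ref{lem:class}. Let $g\colon X\dashrightarrow\PP^r$ be a dominant rational map over $K$, with $r\geq1$. Let $\cN\subseteq\Omega^r_X$ be an invertible subsheaf that agrees generically with $g^*\Omega^r_{\PP^r}$. Then $\cN\cdot\gamma\leq0$.
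\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:toroidal} to the closure of the graph of $g$. This gives $\pi\colon X'\to X$ and $f\colon(X',D')\to(S,\Delta)$. Let $R$ be the reduced divisor $f^{-1}(\Delta)$. The sheaf $f^*\cO(K_S+\Delta)$ is a line subbundle of $\Omega^r_{X'}(\log D')$, so the map $\pi^*\cN\to\Omega^r_{X'}\subseteq\Omega^r_{X'}(\log D')$ factors through it.

We claim that a local generator of this subbundle has a pole along each component $\Gamma$ of $R$. If $t$ is a local equation for $\Delta$, then $f^*(dt/t)$ has nonzero residue along $\Gamma$. So at the generic point of $\Gamma$ the bundle $f^*\Omega^1_S(\log\Delta)$ has a basis $\eta_1,\dots,\eta_r$ in which $\eta_1$ has residue $1$ and the others have residue $0$. As it is a subbundle, the restrictions of $\eta_2,\dots,\eta_r$ to $\Gamma$ are linearly independent. Hence $\eta_1\wedge\dots\wedge\eta_r$ has nonzero residue, as claimed.

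The image of $\pi^*\cN$ consists of regular forms, so $f^*(K_S+\Delta)-R-\pi^*\cN$ is linearly equivalent to an effective divisor. For large $j$ we may regard $P_j$ as a point of $X'$. Spreading out $f$ gives
\[
N^{(1)}(\Delta,f(P_j))\leq N^{(1)}(R,P_j)+O(1)\leq h_R(P_j)+O(1).
\]
The sequence $f(P_j)$ is generic in $S$. Apply Conjecture \ref{conj:vojta} to $(S,\Delta)$ and the pullback of $\cO_{\PP^r}(1)$. For each $\epsilon>0$ and all large $j$ we get
\[
h_\cN(P_j)\leq h_{K_S+\Delta}(f(P_j))-N^{(1)}(\Delta,f(P_j))+O(1)\leq\epsilon h(g(P_j))+O(1).
\]
Since $h(g(P_j))\ll h_H(P_j)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tensor}]
If the proposition fails, there is a generic sequence with $h_A(P_j)>\epsilon h_L(P_j)$. Let $\gamma$ be the class given by Lemma \ref{lem:class}. As $L$ is big, we have $A\cdot\gamma\geq\epsilon L\cdot\gamma>0$. By Theorem \ref{thm:slopes}(1),
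\[
M\mu_{\max}(\Omega^1_X)=\mu_{\max}\big((\Omega^1_X)^{\otimes M}\big)\geq A\cdot\gamma>0,
\]
and so $\mu_{\min}(T_X)<0$.

Let $\cF\subset T_X$ be the largest step of the Harder--Narasimhan filtration whose graded pieces all have positive slope; it may be zero. By uniqueness it is invariant under $\Aut(\CC/K)$, so it is defined over $K$. The quotient $T_X/\cF$ has some rank $r\geq1$. Its graded pieces have nonpositive slope, and the last has negative slope. Therefore the invertible sheaf $\cN=\det(T_X/\cF)^{-1}\subseteq\Omega^r_X$ satisfies $\cN\cdot\gamma>0$.

We claim that $\cF$ annihilates $r$ algebraically independent elements of $K(X)$. This is clear if $\cF=0$. Otherwise, the Lie bracket induces an $\cO_X$-linear map $\cF\otimes\cF\to T_X/\cF$. It vanishes because $2\mu_{\min}(\cF)>0\geq\mu_{\max}(T_X/\cF)$. So $\cF$ is a foliation, and Theorem \ref{thm:slopes}(2) gives $r$ such functions over $\CC$. Being annihilated by $\cF$ and having independent differentials are constructible conditions on the coefficients, so there are such functions over $\overline K$. The elementary symmetric functions of their Galois conjugates lie in $K(X)$, are annihilated by $\cF$, and generate a field of transcendence degree at least $r$. This proves the claim.

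These functions define a dominant map $g\colon X\dashrightarrow\PP^r$, and $\cN$ agrees generically with $g^*\Omega^r_{\PP^r}$. This contradicts Lemma \ref{lem:base}.
\end{proof}

\section{General Results}\label{sec:general}

Let $F=c_1x_1^k+\dots+c_sx_s^k$ be a diagonal form over $K$, with $s\geq2$. For $x\in\PP^{s-1}(K)$ with $F(x)\neq0$, put
\[
\lambda_w(x)=\log\frac{\max_i\|x_i\|_w^k}{\|F(x)\|_w}.
\]
The product formula gives $\sum_w\lambda_w(x)=kh(x)$. Each function $\lambda_w$ is bounded below, and all but finitely many of them are nonnegative. For finite $w$ and an integer $\ell\geq1$, put
\[
\nu_w(x)=\max\{0,\ \ord_wF(x)-k\min_i\ord_wx_i\},\qquad
N^{(\ell)}(F,x)=\sum_{w\nmid\infty}\min\{\nu_w(x),\ell\}\deg w .
\]
It follows that
\begin{equation}\label{eq:fmt}
\sum_{w\nmid\infty}\nu_w(x)\deg w\leq kh(x)+O(1),\qquad \lambda_w(x)\leq kh(x)+O(1)\quad\text{for all }w.
\end{equation}
The goal of this section is the following inequality. It depends on $Y$ only through its dimension, and it improves as the dimension grows.

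\begin{theorem}\label{thm:cartan}
Let $Y\subseteq\PP^{s-1}$ be a geometrically integral closed subvariety over $K$, of positive dimension, on which $x_1^k,\dots,x_s^k$ are linearly independent. Put $\ell=s-\dim Y$ and let $\epsilon>0$. Then all $x\in Y(K)$ outside a proper closed subset satisfy $F(x)\neq0$ and
\begin{equation}\label{eq:cartan}
(k-s\ell-\epsilon)\,h(x)\leq N^{(\ell)}(F,x).
\end{equation}
\end{theorem}

\subsection{Constructing the Wronskian}

The next lemma assembles the generalized Wronskians of \cite{Fu} into a single tensor.

\begin{lemma}\label{lem:wronskian}
Let $X$ be a smooth, projective, geometrically integral variety over $K$. Let $V\subseteq H^0(X,L)$ be a base point free subspace of dimension $s$, and suppose that the image of $X\to\PP^{s-1}$ has dimension $\rho\geq1$. Put $\ell=s-\rho$. Then for some $M\geq1$ there is a nonzero section $\omega$ of $L^{\otimes s}\otimes(\Omega^1_X)^{\otimes M}$ such that
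\[
\ord_\Gamma\omega\geq\sum_{i=1}^s\max\{0,\ \ord_\Gamma u_i-\ell\}
\]
for every prime divisor $\Gamma$ and every basis $u_1,\dots,u_s$ of $V$.
\end{lemma}

\begin{proof}
Let $E=K(X)$. Choose \'etale coordinates and a trivialization of $L$ on an open set. Each multi-index $\alpha$ gives an $E$-linear form $\partial^\alpha$ on $E\otimes_KV$, sending $\sum e_i\otimes u_i$ to $\sum e_i\,\partial^\alpha u_i$. Let $V_j$ be the common kernel of the forms with $|\alpha|<j$, so that $V_0=E\otimes_KV$. Then $V_j$ is the kernel of the map to the generic fibre of the jet bundle $J^{j-1}L$, so it does not depend on our choices. The exact sequence
\[
0\to L\otimes\Sym^j\Omega^1_X\to J^jL\to J^{j-1}L\to0
\]
gives a canonical injection of $V_j/V_{j+1}$ into the generic fibre of $L\otimes\Sym^j\Omega_X^1$. Its coordinates are the forms $\partial^\alpha/\alpha!$ with $|\alpha|=j$.

Put $r_j=\dim_EV_j/V_{j+1}$. Then $r_0=1$ and $r_1=\rho$. Suppose that $r_j=0$. Then the subspace of $E^s$ spanned by the rows $(\partial^\alpha u_i)_i$ with $|\alpha|<j$ is stable under differentiation. Its reduced echelon basis is therefore killed by every derivation, and so has entries in $K$. This subspace contains $(u_i)_i$, and the $u_i$ are linearly independent over $K$, so it is all of $E^s$. Hence $V_j=0$. It follows that $\sum r_j=s$ and that the nonzero $r_j$ are consecutive. In particular $r_j=0$ for $j>s-\rho=\ell$.

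Taking determinants of the injections above, we obtain from a generator of $\det V$ a nonzero rational section $\omega$ of
\[
L^{\otimes s}\otimes\bigotimes_{j}\textstyle\bigwedge^{r_j}\Sym^j\Omega^1_X .
\]
In characteristic zero this is a direct summand of $L^{\otimes s}\otimes(\Omega^1_X)^{\otimes M}$, where $M=\sum jr_j$.

In any chart, the coordinates of $\omega$ are, up to nonzero constants, the determinants $\det(\partial^\alpha u_i)_{\alpha\in I,\,1\leq i\leq s}$, where $I$ runs over the sets containing exactly $r_j$ multi-indices of length $j$ for each $j$. Indeed, in a basis of $V_0$ adapted to the filtration, the matrix of these forms is block triangular. Changing the basis of $V$ multiplies the determinants by a nonzero constant. Finally, $\ord_\Gamma\partial^\alpha u_i\geq\max\{0,\ord_\Gamma u_i-\ell\}$ whenever $|\alpha|\leq\ell$. This proves the inequality, and shows in particular that $\omega$ is regular.
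\end{proof}

\begin{corollary}\label{cor:wronskian}
Let $Y$ and $\ell$ be as in Theorem \ref{thm:cartan}. Let $X\to Y$ be a surjective morphism from a smooth, projective, geometrically integral variety, and let $H$ be the pullback of the hyperplane class. Let $G$ be a divisor on $X$ whose coefficient along each prime divisor $\Gamma$ is at most $\max\{0,\ord_\Gamma F-\ell\}$. Then there is a nonzero map $\cO_X(G-s\ell H)\to(\Omega^1_X)^{\otimes M}$ for some $M\geq1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:wronskian} to the span of the $x_i^k$ in $H^0(X,kH)$. Raising the coordinates to the $k$-th power is a finite map, so $\rho=\dim Y$. Given $\Gamma$, choose $j$ with $\ord_\Gamma x_j=0$. Since $c_j\neq0$, replacing $x_j^k$ by $F$ gives another basis. Using it, we find
\[
\ord_\Gamma\omega\geq\max\{0,\ord_\Gamma F-\ell\}+(k-\ell)\sum_{i=1}^s\ord_\Gamma x_i .
\]
Thus $\omega$ vanishes along $G+(k-\ell)\sum_i\dv x_i$. Removing this divisor from $skH$ leaves the class $s\ell H-G$.
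\end{proof}

\subsection{Truncating multiplicities}

Corollary \ref{cor:wronskian} gains only where $F$ vanishes to high order along a divisor. We want a gain at the places where the number $F(x)$ is small. To pass from one to the other we adjoin a coordinate that is small at those places. Vojta \cite{Vo00} used auxiliary variables for a similar purpose.

\begin{lemma}\label{lem:auxiliary}
Fix positive integers $\ell$ and $m$. Let $x\in\PP^{s-1}(K)$ have sufficiently large height and $F(x)\neq0$, and let $T$ be the set of finite places with $\nu_w(x)>\ell$. Then there is a $z\in K^\times$ such that
\begin{enumerate}
\item $m\ord_wz\geq\nu_w(x)$ for every $w\in T$,
\item $-m\log\|z\|_w\geq kh(x)$ for every archimedean $w$,
\item $h(z)\leq\sum_{w\in T}\deg w+(d+1)kh(x)/m+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the norm of the ideal $\prod_{w\in T}\mathfrak p_w^{\lceil\nu_w(x)/m\rceil}$. By \eqref{eq:fmt},
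\[
\frac1d\log a\leq\sum_{w\in T}\deg w+\frac{kh(x)}m+O(1).
\]
By Minkowski's theorem, the ideal contains a nonzero element $\beta$ whose conjugates have absolute value at most $ca^{1/d}$, where $c\geq1$ depends only on $K$. Put $Q=ca^{1/d}\exp(dkh(x)/m)$. The integer $a$ has $O(\log Q)$ prime factors. So if $h(x)$ is large, there is a prime $p\in[Q,2Q]$ that does not divide $a$. Then $z=\beta/p$ satisfies (1) and (2), and $h(z)\leq\log p\leq\log 2Q$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cartan}]
By linear independence, $F$ does not vanish identically on $Y$. So if the theorem fails, there is a generic sequence of points $x\in Y(K)$ with $F(x)\neq0$ that violate \eqref{eq:cartan}. Along it $h(x)\to\infty$. Fix $m$ with $\ell(d+1)k/m<\epsilon/2$, and attach $T$ and $z$ to each $x$ by Lemma \ref{lem:auxiliary}. By \eqref{eq:fmt} we have $h(z)\ll h(x)$.

After passing to a subsequence, the points $(x,z)$ are generic in a closed subvariety $X_0\subseteq Y\times\PP^1$, which surjects onto $Y$. The coordinate $z$ is nonconstant on $X_0$ by Lemma \ref{lem:auxiliary}(2). Choose a projective resolution $X\to X_0$ on which the ideal generated by $F$ and $z^m$ is invertible. More precisely, if $Z$ is the divisor of zeros of $z\colon X\to\PP^1$, we require that
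\[
\cO_X(-\dv F)+\cO_X(-mZ)=\cO_X(-G_0)
\]
for an effective divisor $G_0$. All but finitely many of our points lift to points $P\in X(K)$, and these form a generic sequence.

The divisor $G=G_0-\ell Z$ satisfies the hypothesis of Corollary \ref{cor:wronskian}. Indeed, its coefficient along $\Gamma$ is $0$ if $\Gamma\not\subseteq Z$, and is at most $\ord_\Gamma F-\ell$ otherwise. Proposition \ref{prop:tensor}, with the big divisor $H+Z$ and an arbitrarily small error, now gives
\begin{equation}\label{eq:upper}
h_{G_0}(P)\leq s\ell h(x)+\ell h(z)+o(h(x)).
\end{equation}

The local height of an intersection of subschemes is the minimum of their local heights \cite[Theorem 2.1]{Si}. Thus $\lambda_{G_0,w}(P)$ equals
\[
\min\big\{\lambda_w(x),\ m\max\{0,-\log\|z\|_w\}\big\}
\]
up to bounded errors that vanish at all but finitely many places. By Lemma \ref{lem:auxiliary} and \eqref{eq:fmt}, this minimum is $\lambda_w(x)$ for $w\in T$ and is $\lambda_w(x)+O(1)$ for archimedean $w$. The other places contribute at least $-O(1)$ in total. Hence
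\[
h_{G_0}(P)\geq kh(x)-\sum_{w\nmid\infty,\ w\notin T}\nu_w(x)\deg w-O(1).
\]
We combine this with \eqref{eq:upper} and Lemma \ref{lem:auxiliary}(3), and note that
\[
\sum_{w\nmid\infty,\ w\notin T}\nu_w(x)\deg w+\ell\sum_{w\in T}\deg w=N^{(\ell)}(F,x).
\]
The result is $(k-s\ell-\epsilon/2-o(1))h(x)\leq N^{(\ell)}(F,x)$. This contradicts the choice of the sequence.
\end{proof}

\subsection{Removing the exceptional set}

We will use Theorem \ref{thm:cartan} mostly in the following form.

\begin{corollary}\label{cor:pieces}
Let $\epsilon>0$. Then $\PP^{s-1}(K)$ is a finite union of sets $\Sigma$, each of one of two types:
\begin{enumerate}
\item[(I)] on the vectors representing points of $\Sigma$, the form $F$ vanishes identically or agrees with a diagonal form over $K$ in fewer variables;
\item[(II)] for some $1\leq\ell\leq s-1$, the set $\Sigma$ lies in a subvariety of dimension $s-\ell$, and every $x\in\Sigma$ satisfies $F(x)\neq0$ and \eqref{eq:cartan}.
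\end{enumerate}
\end{corollary}

\begin{proof}
We prove the same assertion for $Y(K)$, for every closed subset $Y\subseteq\PP^{s-1}$, by Noetherian induction. We may assume that $Y$ is a variety with dense $K$-points. Suppose that a nontrivial relation $\sum b_ix_i^k=0$ holds on $Y$, as it does when $Y$ is a point. Subtracting a multiple of it from $F$ removes a variable, so $Y(K)$ has type (I). Otherwise, Theorem \ref{thm:cartan} writes $Y(K)$ as the union of a set of type (II) and the $K$-points of a proper closed subset.
\end{proof}

\section{Sums of Powers}\label{sec:powers}

We begin with the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may restrict to primes $q$ that are unramified in $K$. For such primes the numbers $q^{k-1}$ lie in distinct classes of $K^\times/K^{\times k}$. So each point of $\PP^{s-1}(K)$ accounts for at most one $q$. This settles the case $s=1$.

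Now let $s\geq2$, and apply Corollary \ref{cor:pieces} with $\epsilon=\frac12$. By induction on $s$, the sets of type (I) account for finitely many $q$. Suppose that $F(x)=q^{k-1}$ and that $x$ lies in a set of type (II). Each $\nu_w(x)$ is congruent to $0$ or $k-1$ modulo $k$, so it is either zero or at least $k-1$. By \eqref{eq:fmt} and \eqref{eq:cartan},
\[
\Big(k-s\ell-\frac12\Big)h(x)\leq N^{(\ell)}(F,x)\leq\frac{\ell k}{k-1}\,h(x)+O(1).
\]
Since $\ell\leq s-1$ and $k\geq s^2$, we have
\[
k-s\ell-\frac{\ell k}{k-1}\geq k-(s^2-1)-\frac{s-1}{k-1}\geq1-\frac1{s+1}>\frac12 .
\]
So $h(x)$ is bounded, and Northcott's theorem leaves finitely many $q$.
\end{proof}

From now on $K=\Q$ and $|x|=\max_i|x_i|$. We use the elementary fact that an affine variety of dimension $r$ has $O(B^r)$ integer points with $|x|\leq B$, for $B\geq1$.

\begin{lemma}\label{lem:size}
Let $\Sigma$ be a set of type \textup{(II)} in Corollary \ref{cor:pieces}, and suppose that $\kappa=k-s\ell-\epsilon$ is positive. Then the vectors $x\in\Z^s$ that represent points of $\Sigma$ and have $|F(x)|\leq N$ satisfy $|x|\ll N^{1/\kappa}$. There are $O(N^{(s-\ell+1)/\kappa})$ of them.
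\end{lemma}

\begin{proof}
Write $x=gx'$ with $g\geq1$ and $x'$ primitive. Then $h(x)=\log|x'|$ and $N^{(\ell)}(F,x)\leq\log|F(x')|+O(1)$. So \eqref{eq:cartan} gives $|x'|^\kappa\ll Ng^{-k}$, and hence $|x|^\kappa\ll N$. The vectors lie on a cone of dimension $s-\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}, parts (1) and (2)]
Both conclusions are clear for a form of degree $k\geq2$ in one variable. By induction on $s$, it suffices to count the values coming from a set $\Sigma$ of type (II), where $\epsilon$ is as small as we please.

For (1), Lemma \ref{lem:size} suffices if $s-\ell+1<k-s\ell$. This says that $k>(s-1)\ell+s+1$, and the right side is at most $s^2-s+2$.

For (2), it is enough to count the $k$-th power free values, because $\sum_{g\geq1}(N/g^k)^\theta\ll N^\theta$ when $\theta>1/k$. A point of $\Sigma$ accounts for at most two of these. Suppose that $x\in\Q^s$ represents a point of $\Sigma$ and that $F(x)=n$ is an integer with $0<|n|\leq N$. If $p\nmid n$, then $k$ divides $\nu_p(x)$. So \eqref{eq:fmt} gives $N^{(\ell)}(F,x)\leq\ell\log N+\ell h(x)+O(1)$, and therefore
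\[
(k-(s+1)\ell-\epsilon)\,h(x)\leq\ell\log N+O(1).
\]
The set $\Sigma$ has $O(B^{s-\ell+1})$ points with $h(x)\leq\log B$. We thus obtain an exponent below $1$ provided that $\ell(s-\ell+1)<k-(s+1)\ell$, that is, $k>\ell(2s+2-\ell)$. For $\ell\leq s-1$ the right side is at most $s^2+2s-3$.
\end{proof}

The asymptotic formula needs two more lemmas. The first says that few values arise from large variables.

\begin{lemma}\label{lem:tail}
Let $F$ be a diagonal form over $\Q$ in $s\geq2$ variables, of degree $k>2s^2$, and let $\tau\geq1$. The number of values $F(x)\in[-N,N]$ with $x\in\Z^s$ and $|x|>\tau N^{1/k}$ is
\[
O(\tau^{s-k}N^{s/k})+o(N^{s/k}),
\]
with an implied constant independent of $\tau$. In particular, $F(\Z^s)\cap[-N,N]$ has $O(N^{s/k})$ elements.
\end{lemma}

\begin{proof}
The second assertion follows from the first with $\tau=1$, and it is trivial for a form in one variable. Apply Corollary \ref{cor:pieces} with $\epsilon$ small. By induction, the sets of type (I) give $O(N^{(s-1)/k})$ values. If $\ell\geq2$, then $k(\ell-1)>s^2\ell$, which rearranges to
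\[
\frac{s-\ell+1}{k-s\ell}<\frac sk .
\]
So by Lemma \ref{lem:size}, the sets of type (II) with $\ell\geq2$ give $o(N^{s/k})$ values.

If $\ell=1$, the same lemma gives $|x|\ll N^{1/(k-s-\epsilon)}$. Consider the vectors with $B<|x|\leq2B$, and fix every coordinate except a largest one. The condition $|F(x)|\leq N$ leaves $O(1+NB^{1-k})$ choices for it. So there are $O(B^{s-1}+NB^{s-k})$ such vectors. Summing over $B=2^i\tau N^{1/k}$ gives
\[
O\big(N^{(s-1)/(k-s-\epsilon)}+\tau^{s-k}N^{s/k}\big).
\]
The first term is $o(N^{s/k})$ because $k>s^2$.
\end{proof}

The second lemma says that representations rarely coincide. Results of this kind were proved unconditionally by Salberger and Wooley \cite{SW} when $k$ is at least about $(2s)^{4s}$.

\begin{lemma}\label{lem:paucity}
Let $s\geq2$, let $k>2s^2$, and fix signs $e_1,\dots,e_{2s}$. For all but $O(B^{s-1})$ of the integer solutions of $\sum_{i=1}^{2s}e_ix_i^k=0$ with $|x|\leq B$, the terms can be split into $s$ pairs, each with sum zero.
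\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of the Zariski closure of the rational solutions in $\PP^{2s-1}$. If $\dim W\leq s-2$, it contributes $O(B^{s-1})$ solutions. So assume that $\dim W\geq s-1$.

We claim that every minimal linear relation among the $x_i^k$ on $W$ has at most two terms. If not, then after renumbering we have a relation
\[
x_{m+1}^k=F(x_1,\dots,x_m),\qquad 2\leq m\leq2s-1,
\]
where $F$ is a diagonal form over $\Q$ and $x_1^k,\dots,x_m^k$ are linearly independent on $W$. Let $Y\subseteq\PP^{m-1}$ be the closure of the projection of $W$ to the first $m$ coordinates. It has positive dimension, and the images of the points of $W(\Q)$ are dense in it. Since $x_{m+1}/x_1$ is algebraic over $\Q(Y)$, we have $\dim W\leq\dim Y+2s-m-1$. Hence $\ell=m-\dim Y\leq s$.

At the image of a point of $W(\Q)$ with $x_{m+1}\neq0$, every $\nu_p$ is divisible by $k$. So $N^{(\ell)}(F,x)\leq\ell h(x)+O(1)$ there. Applying Theorem \ref{thm:cartan} to such points of large height, we get $k\leq(m+1)\ell\leq2s^2$. This contradiction proves the claim.

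Group the coordinates that do not vanish identically on $W$ into classes whose $k$-th powers are proportional on $W$. By the claim, representatives of the classes have linearly independent $k$-th powers. So the terms in each class sum to zero, and each class has at least two members. There are at least $\dim W+1\geq s$ classes. Hence there are exactly $s$ classes, each of size two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}, part (3)]
Put $\Psi(x)=\sum_{i=1}^s\sgn(x_i)|x_i|^k$. The sums of $s$ signed $k$-th powers are exactly the elements of $\Psi(\Z^s)$, and on each orthant $\Psi$ is a diagonal form. Fix $\tau\geq1$ and let
\[
\mathcal A=\{x\in\Z^s:\ |x|\leq\tau N^{1/k},\ 0<\Psi(x)\leq N\}.
\]
The region $\{\xi\in\R^s:|\xi|\leq\tau,\ 0<\Psi(\xi)\leq1\}$ is bounded, and its boundary has measure zero. If $V_\tau$ is its volume, then $\#\mathcal A=(V_\tau+o(1))N^{s/k}$.

Call $x\in\mathcal A$ \emph{good} if the $|x_i|$ are distinct and, for every $y\in\mathcal A$ with $\Psi(y)=\Psi(x)$, the terms of $\Psi(x)-\Psi(y)$ cancel in pairs. By Lemma \ref{lem:paucity}, all but $O_\tau(N^{(s-1)/k})$ elements of $\mathcal A$ are good. If $x$ is good, no two terms of $\Psi(x)$ cancel each other, so every such $y$ is a permutation of $x$. Thus the value $\Psi(x)$ is taken exactly $s!$ times on $\mathcal A$. Lemma \ref{lem:tail} bounds the number of values not taken on $\mathcal A$, and we conclude that
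\[
R_{s,k}(N)=\Big(\frac{V_\tau}{s!}+O(\tau^{s-k})+o(1)\Big)N^{s/k}.
\]
Letting $N\to\infty$ and then $\tau\to\infty$ gives $R_{s,k}(N)\sim V_\infty N^{s/k}/s!$, where $V_\infty=\lim V_\tau$.

It remains to compute $V_\infty$. The map $\xi\mapsto\sgn(\xi)|\xi|^k$ sends Lebesgue measure on $\R$ to $k^{-1}|u|^{1/k-1}du$. Put $c(a)=2\Gamma(a)\cos(\pi a/2)$. The composition formula for Riesz kernels \cite[Chapter V, \S1]{St} states that
\[
\frac{|u|^{a-1}}{c(a)}*\frac{|u|^{b-1}}{c(b)}=\frac{|u|^{a+b-1}}{c(a+b)}\qquad(a,b>0,\ a+b<1).
\]
Therefore
\[
V_\infty=\frac{c(1/k)^s}{k^s\,c(s/k)}\int_0^1u^{s/k-1}\,du
=\frac{2^{s-1}\,\Gamma(1+\frac1k)^s\cos^s(\frac{\pi}{2k})}{\Gamma(1+\frac sk)\cos(\frac{\pi s}{2k})}. \qedhere
\]
\end{proof}

\end{document}
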